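\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The NLS approximation for interfacial gravity waves without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravity waves at the interface between two deep ideal fluids in two space dimensions. Without surface tension, the Kelvin--Helmholtz instability makes this problem ill-posed in Sobolev spaces. We prove that small, well prepared analytic wave packets nevertheless persist on the cubic time scale, and that their envelopes obey the focusing cubic nonlinear Schr\"odinger equation (NLS). The density ratio, the size of the envelope and the length of the NLS time interval are arbitrary.
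\end{abstract}

\maketitle

\section{Introduction}

Two infinitely deep ideal fluids fill the plane, with the heavier one at the bottom, and gravity is the only restoring force. Formal expansions predict that a wave packet of amplitude $\e$ and length $\e^{-1}$ on their interface is described by the cubic NLS for times of order $\e^{-2}$; see Nayfeh \cite{Nay} and Grimshaw and Pullin \cite{GP}.

For a single fluid this prediction is a theorem. It was proved in infinite depth by Totz and Wu \cite{TW} and by Ifrim and Tataru \cite{IT}, and in finite depth by D\"ull, Schneider and Wayne \cite{DSW} and by D\"ull \cite{Dull}. Wan and Yang \cite{WY} have recently treated hydroelastic waves. All of these problems are well-posed in Sobolev spaces.

The two-fluid problem is not, as soon as the upper fluid has positive density \cite{Ebin,KL}. Analytic solutions exist for short times \cite{SSBF,SS}. The global solutions of Duchon--Robert type \cite{DR,BSW} are perturbations of a uniform shear, and are only local in time when the heavier fluid is below. Long wave models have been justified on their natural time scales by Lannes \cite{Lannes} and Paulsen \cite{Paulsen}, who use a small surface tension to remove the instability. To our knowledge, the NLS approximation has not been justified for two fluids, with or without surface tension.

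We prove it here with no surface tension, on any interval $0\le t\le T\e^{-2}$, and for envelopes of any size. In particular, envelope solitons and their collisions are realized by exact solutions of the two-fluid Euler equations.

\subsection{The two-fluid Euler equations}

The lower fluid occupies $\{y<\eta(t,x)\}$ and has density $\varrho_+$. The upper one occupies $\{y>\eta(t,x)\}$ and has density $\varrho_-<\varrho_+$. We normalize $\varrho_++\varrho_-=1$, so that $\alpha=\varrho_+-\varrho_-$ is the Atwood number. Both flows are incompressible, irrotational and at rest at infinity. Let $\psi^\pm$ be the traces of their velocity potentials on the interface. The two fluids have the same normal velocity $(1+\eta_x^2)^{-1/2}N$ and the same pressure $P$ there. The kinematic condition and Bernoulli's law read
\[
\eta_t=N,\qquad
\varrho_\pm\Big(\psi^\pm_t+g\eta+\frac{(\psi_x^\pm)^2-N^2-2\eta_x\psi_x^\pm N}{2(1+\eta_x^2)}\Big)=-P .
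\]
We choose the unit of time so that $g\alpha=1$. As in \cite{BB,Lannes}, the unknown is
\[
u=(\eta,\psi),\qquad \psi=\varrho_+\psi^+-\varrho_-\psi^- .
\]

\subsection{The vortex sheet formulation}

Write $\psi_x^\pm=V\pm\gamma$. By the Biot--Savart law, $N,V,\gamma$ are determined by
\begin{equation}\label{BS}
N+iV=\frac{1+i\eta_x}{\pi}\,\mathrm{p.v.}\!\int\frac{\gamma(x')\,dx'}{x-x'+i(\eta(x)-\eta(x'))},\qquad \gamma+\alpha V=\psi_x .
\end{equation}
Eliminating the pressure gives
\begin{equation}\label{sys}
\eta_t=N,\qquad \psi_t+\eta+Q=0,\qquad
Q=\frac{\alpha(\gamma^2+V^2-N^2)+2\gamma V-2\eta_x\psi_xN}{2(1+\eta_x^2)} .
\end{equation}
We allow $0\le\alpha\le1$. The endpoints are the Boussinesq limit and the one-fluid problem. Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, so that $|D|=H\partial_x$. We abbreviate \eqref{sys} as
\[
u_t=Lu+\cN(u),\qquad Lu=(|D|\psi,-\eta).
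\]
The linear flow conserves $\|u\|_\cH^2=\|\eta\|_{L^2}^2+\||D|^{1/2}\psi\|_{L^2}^2$. Analytic regularity is measured by
\[
\|f\|_{s,\sigma}=\|e^{\sigma|D|}f\|_{H^s},\qquad G_\sigma=\{f:\|f\|_{2,\sigma}<\infty\},\qquad \cO=\bigcap_{\sigma>0}G_\sigma .
\]

On a flat interface with constant $\gamma$, a disturbance of large frequency $\xi$ grows at the rate $((1-\alpha^2)\gamma^2\xi^2-|\xi|)^{1/2}$. Inside a wave packet $\gamma$ has size $\e$, so the frequencies $|\xi|\gg\e^{-2}$ grow at a rate comparable to $\e|\xi|$. This suggests that a strip of analyticity of unit width is used up by time $\e^{-1}$, long before the cubic effects appear.

\subsection{The NLS approximation to the two-fluid system}

By scaling we take the carrier wave number to be $1$. The group velocity is then $\frac12$. Set
\[
\theta=x-t,\qquad S=\e^2t,\qquad X=\e(x-t/2).
\]
The envelope equation is the focusing NLS
\begin{equation}\label{NLS}
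\mathrm{NLS}(A):=iA_S-\tfrac18A_{XX}-(1+\alpha^2)|A|^2A=0 .
\end{equation}
It is globally well-posed in $L^2$, with continuous dependence on the data \cite{Tsu}, and it preserves the Schwartz class \cite{HNT}. To a solution $A$ we associate the wave packet
\[
Y^\e=\e A(S,X)e^{i\theta}+\text{c.c.}
\]

\begin{theorem}\label{t:main}
Let $A$ solve \eqref{NLS} with Schwartz data, and let $T>0$. For all sufficiently small $\e>0$, the system \eqref{sys} has a real solution $u$, bounded in $G_{1/2}$ on $[0,T\e^{-2}]$, such that on this interval
\begin{equation}\label{main}
\|(\eta-Y^\e,\psi_x-Y^\e)\|_{H^k}\lesssim_k\e^{3/2},\qquad
\|(\eta-Y^\e,\psi_x-Y^\e)\|_{L^\infty}\lesssim\e^2 .
\end{equation}
\end{theorem}

For comparison, $Y^\e$ has size $\e^{1/2}$ in $L^2$ and $\e$ in $L^\infty$. These solutions are also stable under analytic perturbations of the data.

\begin{theorem}\label{t:stab}
There is $\sigma_0=\sigma_0(A,T)$ with the following property. For each integer $n\ge6$, the solutions in Theorem~\ref{t:main} can be chosen so that all real data $u'_0$ with $\|u'_0-u(0)\|_{G_{\sigma_0}}\le\e^n$ generate a solution $u'$ on $[0,T\e^{-2}]$, and
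\[
\|e^{|D|/2}(u'-u)(t)\|_\cH\lesssim\e^n .
\]
This solution is unique among those that are bounded in $G_\sigma$ for some $\sigma>0$.
\end{theorem}

If no rate is required, the envelope needs neither smoothness nor decay.

\begin{corollary}\label{c:L2}
Let $A$ solve \eqref{NLS} with data in $L^2$. There are $T_\e\to\infty$ and analytic solutions of \eqref{sys} on $[0,T_\e\e^{-2}]$ for which
\[
\sup_{0\le t\le T_\e\e^{-2}}\|(\eta-Y^\e,\psi_x-Y^\e)\|_{L^2}=o(\e^{1/2}).
\]
\end{corollary}

The initial data in these results are prepared to high order. We make no claim for data that agree with $Y^\e$ only at leading order. The proof rests on three ingredients.

\begin{itemize}
\item \emph{The instability is convective.} Short waves are almost at rest while the packet moves, so each of them feels the shear only for a time $O(\e^{-1})$. We capture this with a radius of analyticity that depends on $x$, and is smaller behind the packet than ahead of it. Energy estimates on complex domains of variable width were used for the Muskat problem by Castro, C\'ordoba, Fefferman and Gancedo \cite{CCFG}.

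\item \emph{Time is complexified as well.} At height $y$ in the complex plane the carrier has size $e^{|y|}$. Widening the domain therefore increases the loss exponentially, and the first idea alone works only for small envelopes. However, the phase is real when the imaginary parts of time and space agree. Our energy is concentrated near such points.

\item \emph{A normal form is needed only at bounded frequencies}, where it causes no loss of derivatives. Normal forms were introduced in the justification of the NLS by Kalyakin \cite{Kal}, and combined with analytic norms in \cite{SW,DSW}. The transformation we use is $\alpha$ times the quadratic part of the one in \cite{CHSW,CS}.
\end{itemize}

The argument has two steps, the first of which is the construction of an approximate solution. Let $\cP$ be the class of families
\begin{equation}\label{profile}
f^\e=\sum_{|m|\le m_0}f^\e_m(S,X)e^{im\theta},
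\end{equation}
where each $f_m^\e$ converges in $H^\infty(\R^2)$ as $\e\to0$ and has spectrum in a ball of radius $O(\e^{-1/2})$. Such functions are entire in $(t,x)$. Fix smooth cutoffs $\kappa$, supported in $I=[-1,T+1]$ and equal to $1$ on $[-\frac12,T+\frac12]$, and $\chi$, even, compactly supported and equal to $1$ near $0$. As in \cite{DSW,IT}, we truncate the envelope in frequency, setting
\[
A^\flat=\chi(\e^{1/2}D_{S,X})(\kappa(S)A),\qquad Y^\flat=\e A^\flat e^{i\theta}+\text{c.c.}
\]

\begin{theorem}\label{t:approx}
For each $n$ there is a real family $u^\e=(\eta^\e,\psi^\e)$, with $\psi^\e\in\e^{-C}\cP$ for some $C$, such that:

(i) $\eta^\e-Y^\flat$ and $\psi^\e_x-Y^\flat$ belong to $\e^2\cP$.

(ii) For each $\sigma>0$ and all small $\e$,
\[
\|(u^\e_t-Lu^\e-\cN(u^\e))(t+i\tau)\|_{G_\sigma}\lesssim\e^{n+2},\qquad 0\le t\le T\e^{-2},\quad|\tau|\le\sigma .
\]
\end{theorem}

The second step, which is the main one, produces exact solutions near $u^\e$.

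\begin{theorem}\label{t:exact}
There is $\sigma_0=\sigma_0(A,T)$ such that the following holds for $n\ge6$ and small $\e$. If $u_0$ is real and $\|u_0-u^\e(0)\|_{G_{\sigma_0}}\le\e^n$, then \eqref{sys} has a solution with data $u_0$ that is bounded in $G_{1/2}$ on $[0,T\e^{-2}]$, and
\[
\|e^{|D|/2}(u-u^\e)(t)\|_\cH\lesssim\e^n .
\]
It is unique among solutions that are bounded in some $G_\sigma$, $\sigma>0$.
\end{theorem}

Section~\ref{s:contours} collects bounds on complex contours, and Section~\ref{s:approx} proves Theorem~\ref{t:approx}. The high frequency energy estimate is in Section~\ref{s:energy}. In Section~\ref{s:exact} we combine it with the normal form to bound a regularized flow. The regularization is removed in Section~\ref{s:end}.

Throughout, $c_0$ and $C_0$ are absolute constants. Implicit constants and $C$ may depend on all fixed parameters, but not on $\e$ or on the regularization parameter $\delta$. We take $\e$ small after all other parameters are fixed.

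\section{Expansions and complex contours}\label{s:contours}

\subsection{The expansion of the nonlinearity}

Let $[q](x,x')$ be the mean of $q$ between $x'$ and $x$. Define
\[
\mathcal C_j(q_1,\dots,q_j)\gamma=\frac1\pi\,\mathrm{p.v.}\!\int\prod_{l=1}^j[q_l]\ \frac{\gamma(x')}{x-x'}\,dx',\qquad
\mathcal K_j\gamma=\frac1\pi\int[\eta_x]^j\gamma(x')\,dx' .
\]
With all $q_l=\eta_x$ we have $\partial_x\mathcal K_j\gamma=j(\eta_x\mathcal C_{j-1}-\mathcal C_j)\gamma$. Also $\mathcal K_j=\frac{(-1)^{j-1}}{(j-1)!}\operatorname{ad}_\eta^j(H\partial_x^{j-1})$, where $\operatorname{ad}_\eta=[\eta,\cdot\,]$. Expanding \eqref{BS} gives
\begin{equation}\label{exp}
N=H\gamma+\tfrac12\partial_x\mathcal K_2\gamma-\tfrac14\partial_x\mathcal K_4\gamma+\cdots,\qquad
V=\partial_x\mathcal K_1\gamma-\tfrac13\partial_x\mathcal K_3\gamma+\cdots .
\end{equation}
We solve $\gamma=\psi_x-\alpha V$ by a Neumann series. Then $N,V,\gamma,Q$ become power series in $u_x$, which we extend to complex valued $u$ by multilinearity.

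Each homogeneous term is a \emph{Hilbert polynomial}, that is, a finite sum of expressions formed from $\eta$ and $\psi_x$ using products, $H$ and $\partial_x$. Each term of $N-|D|\psi$ is the derivative of a Hilbert polynomial. The quadratic part of $\cN$ is
\begin{equation}\label{N2}
\cN_2(u)=-\alpha\Big(\partial_x\big(H(\eta H\psi_x)+\eta\psi_x\big),\ \tfrac12\big(\psi_x^2-(H\psi_x)^2\big)\Big).
\end{equation}

\subsection{Bounds on contours}

A contour $Z(x)=x+ir(x)$ is \emph{admissible} if
\[
1\le r\lesssim1,\qquad|\partial_x^kr|\lesssim_k\e^k\quad(k\ge1),\qquad\|r_x\|_{H^4}\lesssim\e^{1/2}.
\]
We write $f^Z=f\circ Z$ and $\nu=1/Z'$, so that $(f_z)^Z=\nu\partial_xf^Z$. By Cauchy's estimates, $\|f^Z\|_{H^k}\lesssim\|f\|_{G_\sigma}$ if $\sigma\ge1+\sup r$.

A \emph{step} is a smooth function $p:\R\to[0,1]$ that equals $1$ near $-\infty$ and $0$ near $+\infty$. A \emph{weight} is a positive function with $|\partial_x^k\beta|\lesssim_k\e^k\beta$. We put $J=e^{-\delta D^2}$, where $0<\delta\le1$.

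\begin{lemma}\label{l:mult}
Let $Z$ be admissible, $p$ a step, $\beta$ a weight and $f\in\cO$. For every $k$,
\begin{align}
\|(p(D)f)^Z-p(D)f^Z\|_{H^k}&\lesssim\e\|f^Z\|_{L^2},\label{m1}\\
\|(p(D)f)(\cdot+iy)\|_{H^k}&\lesssim\|f^Z\|_{L^2},\qquad|y|\le\tfrac12,\label{m2}\\
\|((1-p(D))f)^Z\|_{H^k}&\lesssim\|f\|_{H^{-1}},\label{m3}\\
\|\beta(Jf)^Z\|_{H^s}&\le C_0\|\beta f^Z\|_{H^s},\qquad0\le s\le4.\label{m4}
\end{align}
\end{lemma}

\begin{proof}
The function $k_0(z)=-\int p'(\xi)e^{i\xi z}d\xi$ is entire, decays rapidly in horizontal strips, and has $k_0(0)=1$. Let $k(z)=k_0(z)/(2\pi iz)$. By Fourier inversion and Cauchy's theorem,
\[
p(D)f(z)=\int k(z-Z(x'))f^Z(x')Z'(x')\,dx'
\]
for $z$ below the contour. Likewise $(1-p(D))f(z)=-\int k(z-x')f(x')\,dx'$ for $\Im z>0$. Since $r\ge1$, the kernels that occur in \eqref{m2} and \eqref{m3} are smooth and rapidly decaying. Schur's test gives both bounds.

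Now let $z$ approach the contour, and subtract the same formula for $f^Z$ on the real line. The Plemelj terms cancel. The remaining operator has kernel
\[
\frac1{2\pi i(x-x')}\Big(\frac{k_0(Z(x)-Z(x'))Z'(x')}{1+i[r_x]}-k_0(x-x')\Big).
\]
The bracket vanishes on the diagonal, and it is $O(\e\langle x-x'\rangle^{-\infty})$ together with all its derivatives. This proves \eqref{m1}.

For \eqref{m4} we move the Gaussian convolution to the contour. Its kernel is bounded by $2\delta^{-1/2}e^{-(x-x')^2/(8\delta)}$, and $\beta(x)/\beta(x')\le e^{|x-x'|}$. This settles $s=0$. The operator commutes with $\nu\partial_x$, which gives integer $s$. The other cases follow by interpolation.
\end{proof}

Let $\Theta$ be a multiplier whose symbol is smooth, even, positive, and equal to $|\xi|^{1/2}$ for $|\xi|\ge1$. If $|\partial_x^k\beta|\lesssim_k\e^k\beta_0$ for a constant $\beta_0$, the standard commutator estimates give
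\begin{equation}\label{comm}
\|[p(D),\beta]f\|_{H^k}\lesssim\e\beta_0\|f\|_{L^2},\qquad
\|[\Theta,\beta]f\|_{H^{s+1/2}}\lesssim\e\beta_0\|f\|_{H^s}.
\end{equation}

The next lemma extends to contours a Fourier bound of the type used in \cite{DR,BSW}.

\begin{lemma}\label{l:series}
Let $\|f\|_{[s]}$ denote either $\|f\|_{s,\sigma}$ with $\sigma\ge0$, or $\|f^Z\|_{H^s}$ with $Z$ admissible. For $1\le s\le4$ and $0\le\lambda\le1$ set $\tn f=\|f\|_{[1]}+\lambda\|f\|_{[s]}$. In this norm $H$ is bounded by $C_0$, and the terms of degree $j$ in $N,V,\gamma,Q$ are $j$-linear forms in $u_x$ of norm at most $C_0^j$.
\end{lemma}

\begin{proof}
The norm is an algebra norm up to an absolute constant. By summing the Neumann series, it suffices to show that $\mathcal C_j$ has norm at most $C_0^{j+1}$. Its symbol is
\[
-i\int_{[0,1]^j}\operatorname{sgn}\Big(\xi_0+\sum s_l\xi_l\Big)\,ds,
\]
which has modulus at most $1$. Young's inequality and $\|\hat f\|_{L^1}\le C_0\|f\|_{H^1}$ give the claim for the norms $\|\cdot\|_{s,\sigma}$.

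For arguments in $\cO$, the integrand of $\mathcal C_j$ is meromorphic in $x'$, with a simple pole at $x$. We may therefore take the principal value along the contour. Expanding $(1+i[r_x])^{-j-1}$ gives
\[
(\mathcal C_j(q_1,\dots,q_j)\gamma)^Z=\sum_{l\ge0}\binom{j+l}{l}(-i)^l\,
\mathcal C_{j+l}(q_1^ZZ',\dots,q_j^ZZ',r_x,\dots,r_x)(\gamma^ZZ').
\]
We apply the case $\sigma=0$ to each term and use that $\|r_x\|_{H^4}$ is small.
\end{proof}

Suppose that $u\in\cO$, and that $u_x$ is small in $H^1$ both on $\R$ and on the contour. We then write $\cN(u)^Z$ for the sum of the restrictions of the homogeneous terms. Their sum in $H^s$ exists by the lemma with small $\lambda$. The bound \eqref{m4} applies to it term by term.

\section{The approximate solution}\label{s:approx}

This section contains the proof of Theorem~\ref{t:approx}. We first work with the class $\cP_I$ of families \eqref{profile} whose coefficients converge in $C^\infty(I;H^\infty(\R))$ and have $X$-frequencies of size $O(\e^{-1/2})$. Both $\cP$ and $\cP_I$ are algebras, stable under $\partial_t$, $\partial_x$ and $H$. Indeed, on the $m$-th harmonic
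\[
\partial_x=im+\e\partial_X,\qquad\partial_t=-im-\tfrac\e2\partial_X+\e^2\partial_S,
\]
while $H=-i\operatorname{sgn}m$ if $m\ne0$, and $H$ is the Hilbert transform in $X$ if $m=0$.

Let $(F,G)$ be the residual of $u$ in \eqref{sys}, with $\cN$ replaced by its Taylor polynomial of degree $2n+4$. Denote its harmonics by $F_m,G_m$. We say that the residual has \emph{order $j$} if $F,G\in\e^j\cP_I$ and $F_0=\partial_x\tilde F$ with $\tilde F\in\e^{j-1}\cP_I$.

\subsection{The leading terms}

For an amplitude $a$ as in the definition of $\cP_I$, let $\Phi(a)=(\eta,\psi)$ be given by
\[
\eta=\e ae^{i\theta}+\e^2\alpha a^2e^{2i\theta}+\text{c.c.},\qquad
\psi=\e\big(-ia+\tfrac\e2a_X\big)e^{i\theta}-i\e^2\alpha a^2e^{2i\theta}+\text{c.c.}
\]

\begin{lemma}\label{l:Phi}
The residual of $\Phi(a)$ has order $3$. The coefficients of $\e^{-3}(F,G)$ and $\e^{-2}\tilde F$ are polynomial expressions in $\e,a,\bar a$, formed with derivatives and Hilbert transforms, and
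\[
G_1-iF_1=-2\e^3\,\mathrm{NLS}(a)+O(\e^4).
\]
\end{lemma}

\begin{proof}
The linear terms contribute $\e^3(a_S+\frac i2a_{XX})$ to $F_1$, and $\e^3(-ia_S-\frac14a_{XX})$ to $G_1$, up to $O(\e^4)$. By \eqref{N2}, the only nonlinear term of size $\e^2$ is $\e^2\alpha a^2e^{2i\theta}+\text{c.c.}$ in $Q$. It is cancelled by the second harmonic of $\Phi(a)$. The form of $F_0$ follows because $N-|D|\psi$ is a derivative.

It remains to find the nonlinear terms of size $\e^3$ in the first harmonic. Up to quartic terms,
\[
V=\partial_x[\eta,H]\gamma,\quad N=H\gamma-\tfrac12\partial_x[\eta,[\eta,|D|]]\gamma,\quad
Q=\tfrac\alpha2(\gamma^2-N^2)+\gamma V-\eta_x\psi_xN .
\]
Here a nonlocal operator acts on a zero harmonic only together with a derivative, which gains a factor $\e$. We may therefore compute with constant $a$, and by phase invariance with real $a$. With $a_0=2\e a$ we have
\[
\eta=a_0\cos\theta+\tfrac\alpha2a_0^2\cos2\theta,\qquad\psi_x=a_0\cos\theta+\alpha a_0^2\cos2\theta .
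\]
To third order this gives $V=-\frac\alpha2a_0^3\cos\theta$ and $\mathcal K_2\gamma=-\frac12a_0^3\cos\theta$. The first harmonics of $N-H\psi_x$ and $Q$ are thus $(\frac{\alpha^2}2+\frac14)a_0^3\sin\theta$ and $\frac14a_0^3\cos\theta$. Their contribution to $G_1-iF_1$ is $2(1+\alpha^2)\e^3|a|^2a$.
\end{proof}

\subsection{The higher order corrections}

We construct $u=\Phi(a)+u'$ with residual of any order $j\ge3$, where $a-A$ is $\e$ times a convergent family and $\eta',\psi'_x\in\e^3\cP_I$. We start from $a=\chi(\e^{1/2}D_X)A$ and $u'=0$. The passage from $j$ to $j+1$ has three parts. Negative harmonics are always defined by conjugation.

\emph{The resonant part.} We first arrange that $G_1-iF_1=O(\e^{j+1})$. For $j=3$ this holds by Lemma~\ref{l:Phi}. For $j\ge4$, replace $a$ by $a+\e^{j-3}a_1$. By the same lemma, the residual still has order $j$, and $G_1-iF_1$ changes by
\[
-2\e^j\,d\mathrm{NLS}(A)a_1+O(\e^{j+1}).
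\]
The terms that involve $u'$ change only by $O(\e^{j+1})$. So we obtain $a_1$ by solving an inhomogeneous linear Schr\"odinger equation on $I$, with zero data and smooth coefficients. We then truncate its $X$-frequencies at $\e^{-1/2}$, at a cost of $O(\e^\infty)$.

\emph{The other nonzero harmonics.} On the $m$-th harmonic, the leading part of $\partial_t-L$ is the matrix
\[
\begin{pmatrix}-im&-|m|\\1&-im\end{pmatrix},
\]
with determinant $|m|-m^2$. For $|m|\ge2$ it is invertible. For $m=1$ its range is $\{G=iF\}$. Hence a correction in $\e^j\cP_I$ removes all nonzero harmonics of size $\e^j$.

\emph{The zero harmonic.} Here we solve $(\partial_t-L)u''=-(F_0,G_0)$ exactly. A solution is
\[
u''=(|D|y,\ y_t-H\tilde F),\qquad y_{tt}+|D|y=f:=H\tilde F_t-G_0\in\e^j\cP_I .
\]
Extend $f$ to compact support in $S$ by a fixed linear extension operator, and let $y$ be the retarded solution. If $\zeta$ is dual to $X$, then
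\[
\partial_t^2+|D|=\prod_\pm(\e^2\partial_S-i\Omega_\pm),\qquad
\Omega_\pm=\tfrac12\e\zeta\pm(\e|\zeta|)^{1/2},\qquad|\Omega_\pm|\approx(\e|\zeta|)^{1/2}.
\]
The retarded inverse of each factor commutes with $\partial_S$. On a bounded interval it maps $H^{k+1}_S$ to $H^k_S$ with norm $O(\min(\e^{-2},|\Omega_\pm|^{-1}))$. The first bound is direct, and the second follows by integrating by parts.

Thus $\e^{-j}|D|y$ and $\e^{4-j}y$ are bounded in $C^\infty(I;H^\infty)$. Moreover $\e^{-j}(|D|y-f)=-\e^{-j}y_{tt}$ tends to zero. Indeed, it is $O(\e)$ on $|\zeta|\ge\zeta_0$ for each $\zeta_0>0$, and the region $|\zeta|<\zeta_0$ contributes little because $\e^{-j}f$ converges. We conclude that $\eta'',\psi''_x\in\e^j\cP_I$ and $\psi''\in\e^{-2}\cP_I$.

The last two corrections change the nonlinear terms by $O(\e^{j+1})$, and the change in the first component is the derivative of such a term. The new residual therefore has order $j+1$.

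\subsection{Complex times}

We stop at $j=n+3$, and apply the operation $f\mapsto f^\flat$ to all coefficients. This defines $u^\e$ and gives (i). The residual now belongs to $\e^{-C}\cP$, and its coefficients are $O(\e^{n+3})$ in $C^\infty([0,T];H^\infty)$.

Bounded imaginary parts of $t$ and $x$ give imaginary parts of size $O(\e)$ in $(S,X)$. Because of the bound on the spectrum, the Taylor expansions of the coefficients in these imaginary parts hold in $H^\infty_X$ to every order. So the truncated residual is $O(\e^{n+5/2})$ in $G_\sigma$ at the times in (ii). For the same reason,
\begin{equation}\label{size}
\|u^\e_x(t+i\tau)\|_{4,\sigma}\lesssim\e^{1/2}.
\end{equation}
By Lemma~\ref{l:series}, the terms of degree above $2n+4$ contribute $O(\e^{n+5/2})$ as well. This proves (ii).

\section{Energy estimates}\label{s:energy}

Let $M$ be large, and put $\rho_*=2+M(2\pi+T)$. We use the complex times
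\[
\bt=t+i\tau,\qquad0\le t\le T\e^{-2},\qquad|\tau|\le\rho_* .
\]
Define
\[
w=\e\langle X\rangle^{-2}+\e^2,\qquad\rho=2+M(\pi+T+2\arctan X-\e^2t).
\]
Then $\rho_t=-Mw$ and $2\le\rho\le\rho_*$. At time $\bt$ we use the contour $Z=x+ir$, where
\[
r=\rho-\frac{(\tau-\rho)^2}{4\rho_*^2}\in[1,\rho_*].
\]
These contours are uniformly admissible. We differentiate along $\partial_t-b\partial_\tau$, with
\[
b=-2M\rho_*^2e^{4\rho_*}w\,(\tau-\rho).
\]
In this direction the contour recedes at the speed
\[
\mu:=br_\tau-r_t=Mw\Big(1+\frac{\tau-\rho}{2\rho_*^2}+e^{4\rho_*}(\tau-\rho)^2\Big).
\]
If $|\tau-\rho|\le1$ then $|r-\tau|\le2$, and in all cases $|r-\tau|\le2\rho_*$. This gives the key lower bound
\begin{equation}\label{mu}
\mu\ge c_0Mw\,e^{2|r-\tau|}.
\end{equation}
Both $w$ and $\mu$ are weights. With $C_M$ depending only on $M$ and $T$, we also have
\[
\mu+|b|+|b_\tau|+|r_x|\le C_Mw,\qquad|\partial_x^kb|\lesssim\e^kw,\qquad|w_t|\lesssim\e w .
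\]

From now on $\|\cdot\|_s$ is the norm in $L^2_\tau([-\rho_*,\rho_*];H^s_x)$. For $v=(\eta,\psi)$ let $h=\eta^Z$ and $\phi=\psi^Z$. We measure $v$, and a source $(f,g)$, by
\begin{align*}
\cE&=\|h\|_3^2+\|\phi\|_{7/2}^2+\|wh\|_{7/2}^2,\\
\cD&=\|\mu^{1/2}h\|_{7/2}^2+\|\mu^{1/2}\phi\|_4^2+\|\mu^{1/2}wh\|_4^2,\\
\cF(f,g)&=\|\mu^{-1/2}f^Z\|_{5/2}^2+\|\mu^{-1/2}wf^Z\|_3^2+\|\mu^{-1/2}g^Z\|_3^2 .
\end{align*}
The last term in $\cE$ dominates the first one when $|\xi|\gg w^{-2}$, which is the Kelvin--Helmholtz range.

\begin{proposition}\label{p:energy}
Let $M\ge M_0$, where $M_0$ is absolute, and let $K\ge K(M,T)$. Suppose that $v$ is holomorphic in $\bt$ with values in $\cO$, has spectrum in $(-\infty,-K]$, and solves $v_\bt=Lv+(f,g)$. There is an energy $E(v)\approx\cE$ such that
\[
\frac{d}{dt}E+c_0\cD\le C_0\cF(f,g)+C\e^2\cE .
\]
\end{proposition}

\begin{proof}
Set $U=(h,\Theta\phi,\Theta(wh))$, $W=\mu^{1/2}U$, and
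\[
E_0=\|U\|_0^2,\quad D_0=\|W\|_{1/2}^2,\quad
F_*=\|\mu^{-1/2}f^Z\|_{-1/2}^2+\|\mu^{-1/2}wf^Z\|_0^2+\|\mu^{-1/2}g^Z\|_0^2 .
\]
It suffices to prove that
\begin{equation}\label{base}
\frac d{dt}E_0+c_0D_0\le C_0F_*+C\e^2E_0 .
\end{equation}
Indeed, we can then apply \eqref{base} to $\partial_z^jv$ for $0\le j\le3$, and let $E$ be the sum of the four energies. We have $(\partial_z^jv)^Z=(\nu\partial_x)^jv^Z$, and $\nu=1+O(\e)$ with all derivatives. By this and \eqref{comm}, $E\approx\cE$, the sum of the $F_*$ is at most $C_0\cF$, and the sum of the $D_0$ is at least $c_0\cD-C\e^3\cE$.

\emph{Frequency localization.} Let $p$ be a step that equals $1$ for $\xi\le-K$ and $0$ for $\xi\ge1-K$. Since $p(D)v=v$, the bounds \eqref{m1} and \eqref{comm} give
\begin{equation}\label{loc}
\|(1-p(D))(h,\phi)\|_1\lesssim\e E_0^{1/2},\qquad\|(1-p(D))W\|_1\lesssim\e^{3/2}E_0^{1/2}.
\end{equation}
Let $\Lambda=i\partial_x$, which equals $|D|$ on negative frequencies. For $K\ge4$ it follows that
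\begin{equation}\label{gard}
\langle W,\Lambda W\rangle\ge\tfrac12D_0-C\e^3E_0,\qquad\|W\|_0^2\le C_0K^{-1}D_0+C\e^3E_0 .
\end{equation}
By \eqref{comm} we also have
\begin{equation}\label{top}
\|\mu^{1/2}(\Lambda\phi,\Theta^2\phi,\Theta^2(wh))\|_0\le C_0D_0^{1/2}+C\e^{3/2}E_0^{1/2}.
\end{equation}

\emph{The equation on the contour.} Since $v$ is holomorphic in both variables,
\[
\partial_tv^Z=(v_\bt)^Z+r_t\nu\Lambda v^Z,\qquad\partial_\tau v^Z=i(v_\bt)^Z+r_\tau\nu\Lambda v^Z .
\]
Here $(v_\bt)^Z=(\nu\Lambda\phi+f^Z,\,g^Z-h)$. With $\mathcal T=\partial_t-b\partial_\tau+\mu\nu\Lambda$ we obtain
\begin{align*}
\mathcal Th&=(1-ib)(\nu\Lambda\phi+f^Z),\\
\mathcal T\phi&=(1-ib)(g^Z-h),\\
\mathcal T(wh)&=(1-ib)w(\nu\Lambda\phi+f^Z)+(w_t+i\mu\nu w_x)h .
\end{align*}
The formula for $\partial_\tau v^Z$ also shows that $\|\partial_\tau(\phi,wh)\|_{-1/2}^2\lesssim E_0+F_*$. As $b$ and $\mu$ have size $O(\e)$, it follows from \eqref{comm} that
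\[
\|[\mathcal T,\Theta](\phi,wh)\|_0\lesssim\e^2(E_0+F_*)^{1/2}.
\]
Therefore
\[
\frac12\frac d{dt}E_0=\Re\langle U,b\partial_\tau U\rangle-\Re\langle U,\mu\nu\Lambda U\rangle+I_1+I_2+O(\e^2(E_0+F_*)),
\]
where
\[
I_1=\Re\langle h,\mathcal Th\rangle+\Re\langle\Theta^2\phi,\mathcal T\phi\rangle,\qquad I_2=\Re\langle\Theta^2(wh),\mathcal T(wh)\rangle .
\]

\emph{The four terms.} We have $b\le0$ at $\tau=\rho_*$ and $b\ge0$ at $\tau=-\rho_*$. So the boundary terms in an integration by parts have a favorable sign, and
\[
\Re\langle U,b\partial_\tau U\rangle\le C_M\|W\|_0^2 .
\]
Next, $\nu-1$ and $\mu_x/\mu$ are $O(\e)$ with all derivatives. Hence
\[
\Re\langle U,\mu\nu\Lambda U\rangle\ge\langle W,\Lambda W\rangle-C\e D_0 .
\]

The leading part of $I_1$ is $\Re\langle h,(\Lambda-\Theta^2)\phi\rangle$. The symbol of $\Lambda-\Theta^2$ vanishes for $\xi\le-1$, so this part is $O(\e^2E_0)$ by \eqref{loc}. The other terms without $f$ and $g$ carry a factor $b$ or $\nu-1$, which is at most $C_M\mu$. By \eqref{top} and duality,
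\[
|I_1|\le C\e^2E_0+\big(C_M\|W\|_0+C_0F_*^{1/2}\big)\big(D_0^{1/2}+C\e^{3/2}E_0^{1/2}\big).
\]
In $I_2$ we use $w\le C_0\mu/M$ and $|w_t+i\mu\nu w_x|\lesssim\e w$. This gives
\[
|I_2|\le\big(C_0M^{-1}D_0^{1/2}+C_0F_*^{1/2}+C\e^{3/2}E_0^{1/2}\big)\big(D_0^{1/2}+C\e^{3/2}E_0^{1/2}\big).
\]
We now insert \eqref{gard}. Taking $M$ large, then $K$ large, and then $\e$ small, we obtain \eqref{base}.
\end{proof}

\section{Normal forms and the exact solution}\label{s:exact}

\subsection{The linearization at high frequency}

In $\cN=(N-|D|\psi,-Q)$, with $Q$ as in \eqref{sys}, replace $N,V,\gamma$ and $(1+\eta_x^2)^{-1}$ by their Taylor polynomials of degree $11$. Call the result $\cN^\flat$. Then $\cN-\cN^\flat$ has no terms of degree less than $12$. Let $\cM=d\cN^\flat(u^\e)$.

Let $\cP_1$ be the class of families
\[
c\in\e\big(\beta_+A^\flat e^{i\theta}+\beta_-\bar A^\flat e^{-i\theta}\big)+\e^2\cP,
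\]
with constants $\beta_\pm$. By Theorem~\ref{t:approx}(i), it contains every Hilbert polynomial in $u^\e$. The constants $\beta_\pm$ depend only on the linear part of that polynomial. For the coefficients below they are bounded by $C_0$.

\begin{lemma}\label{l:lin}
There is $K_0$, independent of $\e$, such that $\cM$ shifts frequencies by at most $K_0$. If $v=(\eta,\psi)$ has spectrum in $(-\infty,-K_0]$, then
\begin{equation}\label{M}
\cM v=\Big(c_1\eta_z+c_2\psi_z+c_3\eta,\ \ c_4\psi_z+c_5\eta+\sum_lc'_lc''_l\,\eta_z\Big),
\end{equation}
where the number of terms is absolute and all coefficients lie in $\cP_1$. If $p$ is a step supported in $(-\infty,-K_0]$, then for all $v\in\cO$
\begin{equation}\label{absorb}
\cF(J\cM p(D)v)\le C_AM^{-2}\cD+C\e^2\cE .
\end{equation}
Here $C_A$ depends only on $\sup_{[0,T]\times\R}\langle X\rangle^2|A|$.
\end{lemma}

\begin{proof}
The spectrum of $u^\e$ lies in a fixed interval. So for large $K_0$, every $H$ that acts on an expression containing $v$ is multiplication by $i$. The linearization of each nonlinear term of $N,V,\gamma$ is then a differential operator in $(\eta,\psi_z)$ with coefficients in $\cP_1$. By Lemma~\ref{l:series} it is bounded from $v_x\in H^1$ to $H^1$. Testing on high frequencies shows that it has the form $c\eta_z+c'\psi_z+c''\eta$.

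The truncation of $Q$ is a quadratic form in $(\gamma,V,N,\psi_x)$, whose coefficients are polynomials in $\eta_x$. The linear parts of these four quantities do not contain $\eta$. Thus each term with $\eta_z$ in the linearization of $Q$ has two factors from $\cP_1$. This proves \eqref{M}.

We claim that each coefficient $c$ satisfies
\begin{equation}\label{coef}
|\partial_x^kc^Z|\le\big(C_Ae^{|r-\tau|}+o(1)\big)w,\qquad0\le k\le4,
\end{equation}
uniformly as $\e\to0$ with $M$ fixed. To see this, expand the slow variables about their real parts. On the contour $|e^{\pm i\theta}|\le e^{|r-\tau|}$, so the term of size $\e$ is at most $C_A\e\langle X\rangle^{-2}e^{|r-\tau|}$. The rest is at most $\e^2(\omega(X)+o(1))$, where $\omega$ is bounded, independent of $\e$, and tends to zero at infinity. This holds because the limits of the coefficients in $\cP$ lie in $H^\infty(\R^2)$.

On bounded sets in $X$ we have $\e^2=o(w)$, and everywhere $\e^2\le w$. Hence the rest is $o(w)$. Derivatives are handled in the same way, since $\partial_z$ preserves $\cP_1$. This proves \eqref{coef}.

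Combining \eqref{coef} with \eqref{mu} gives
\[
\|c^Z/\mu\|_{C^4}+\|(c'c'')^Z/(\mu w)\|_{C^4}\le C_A/M .
\]
We remove $J$ by \eqref{m4} and apply these multiplier bounds to \eqref{M}. For example, the last term contributes at most $C_AM^{-1}\|\mu^{1/2}w(p(D)\eta)^Z\|_4$ to $\cF^{1/2}$. Altogether, $\cF$ is at most $C_AM^{-2}$ times the quantity $\cD$ computed for $p(D)v$. By \eqref{m1} and \eqref{comm}, that quantity is at most $C_0\cD+C\e^3\cE$.
\end{proof}

We now fix $M\ge M_0$ so large that $C_0C_AM^{-2}\le c_0/2$, with $c_0,C_0$ as in Proposition~\ref{p:energy}. We set $\sigma_0=3\rho_*+1$, which does not depend on $n$. Finally we fix $K\ge\max(K(M,T),K_0+1)$.

\subsection{The regularized flow}

For $R\approx u-u^\e$ we solve
\begin{equation}\label{reg}
R_\bt=LR+J(\cM R+\cR),\qquad R(0)=J(u_0-u^\e(0)),
\end{equation}
where
\[
\cR=\big(\cN(u^\e+R)-\cN(u^\e)-\cM R\big)-\big(u^\e_\bt-Lu^\e-\cN(u^\e)\big).
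\]
Without $J$, this is the system \eqref{sys} for $u^\e+R$.

The operator $e^{\bt L}J$ maps $L^2$ into every $G_\sigma$ and is entire in $\bt$. By a contraction argument in $H^2$ for Duhamel's formula, \eqref{reg} has a solution that is holomorphic in $\bt$ with values in $\cO$. It can be continued as long as $\|R_x\|_{H^1}$ stays small. Uniqueness gives the symmetry $R(\bar\bt,\bar z)=\overline{R(\bt,z)}$.

Let $\|\cdot\|_{[s]}$ be one of the norms in Lemma~\ref{l:series}, with $\sigma\le\sigma_0$ and $1\le s\le3$. If $\|R_x\|_{[1]}\le\e^5$, then
\begin{equation}\label{rem}
\|\cR\|_{[s]}\lesssim\e^5\|R_x\|_{[s]}+\e^{n+2},\qquad\|\cM R\|_{[s]}\lesssim\e^{1/2}\|R_x\|_{[s]} .
\end{equation}
Indeed, take $\lambda=\|R_x\|_{[1]}/\|R_x\|_{[s]}$ in that lemma, so that $\tn{R_x}=2\|R_x\|_{[1]}$. By \eqref{size}, the first bracket in $\cR$ has norm $O((\e^{11/2}+\tn{R_x})\tn{R_x})$, and we divide by $\lambda$. The second bracket is bounded by Theorem~\ref{t:approx}(ii). The estimate for $\cM R$ is obtained in the same way.

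We first solve along the imaginary axis. Put $\sigma=\sigma_0-2|\tau|$ and $y=\|R(i\tau)\|_{2,\sigma}$. While $y\le\e^5$, the bounds \eqref{rem} with $s=\frac32$ give
\[
\frac12\frac{d\,y^2}{d|\tau|}\le\big(-2+\tfrac12+C\e^{1/2}\big)\||D|^{1/2}R\|_{2,\sigma}^2+Cy^2+C\e^{2n}.
\]
Since $n\ge6$, the solution exists for $|\tau|\le\rho_*$, and
\begin{equation}\label{init}
\|R(i\tau)\|_{G_{\rho_*+1}}\lesssim\e^n .
\end{equation}

To continue in $t$ we make the bootstrap assumption
\begin{equation}\label{boot}
\|R_x^Z\|_{H^1}+\|R_x\|_{H^1}\le\e^5,\qquad0\le t\le t_1\le T\e^{-2},\quad|\tau|\le\rho_* .
\end{equation}
We will improve the right side to $C\e^n$.

\subsection{The normal form}

Let $B$ be the symmetric bilinear form with
\[
B(u,u)=\alpha\Big(\tfrac12|D|(H\eta)^2,\ H(H\eta\cdot H\psi_x)\Big).
\]
Along the linear flow, $(H\eta)_t=-\psi_x$ and $(H\psi_x)_t=-H\eta_x$. Using \eqref{N2} and the identity $Hf\,Hg-fg=H(fHg+gHf)$, we find
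\[
\cN_2(u)+2B(Lu,u)-LB(u,u)=0 .
\]
Its polarized form is
\begin{equation}\label{nf}
d\cN_2(u)R+2B(Lu,R)+2B(u,LR)-2LB(u,R)=0 .
\end{equation}

For $j=1,2$, let $p_j$ be a step that equals $1$ for $\xi\le-jK-1$ and $0$ for $\xi\ge-jK$. Let $\chi_j(\xi)=1-p_j(\xi)-p_j(-\xi)$. We use the same letters for the multipliers, and define
\[
\tilde R=R+2JB(u^\e,\chi_2R),\qquad v=p_1\tilde R,\qquad\ell=\chi_1\tilde R .
\]
The correction $\tilde R-R$ has spectrum in a fixed interval, and its $L^2$ norm is $O(\e\|R\|_\cH)$. Here and below we use that elements of $\cP$ are bounded in $L^\infty$, with all derivatives, at our complex times, and that $\psi$ enters only through $\psi_x$.

Since $J$ and $\chi_2$ commute with $L$, the identity \eqref{nf} gives
\[
\tilde R_\bt-L\tilde R=J\cM(1-\chi_2)\tilde R+\mathcal S_1+\mathcal S_2,
\]
where
\begin{align*}
\mathcal S_1={}&J\big[(\cM-d\cN_2(u^\e))\chi_2R+2B(u^\e_\bt-Lu^\e,\chi_2R)\\
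&\quad+2B(u^\e,\chi_2J\cM R)-\cM(1-\chi_2)(\tilde R-R)\big],\\
\mathcal S_2={}&J\cR+2JB(u^\e,\chi_2J\cR).
\end{align*}
By Theorem~\ref{t:approx}(i), the first component of $u^\e_\bt-Lu^\e$ and the derivative of its second component lie in $\e^2\cP$. It follows that $\mathcal S_1$ has spectrum in a fixed interval, and
\begin{equation}\label{S1}
\|\mathcal S_1\|_{L^2}\lesssim\e^2\|R\|_\cH .
\end{equation}
As $K\ge K_0+1$, the spectrum of $\cM(1-\chi_2)\tilde R$ lies in $|\xi|\ge K+1$. The equation therefore splits into
\begin{equation}\label{split}
v_\bt-Lv=J\cM p_2v+p_1(\mathcal S_1+\mathcal S_2),\qquad
\ell_\bt-L\ell=\chi_1(\mathcal S_1+\mathcal S_2).
\end{equation}

\subsection{The cubic energy bound}

Our full energy is
\[
\mathbf E=E(v)+\int_{-\rho_*}^{\rho_*}\|\ell(t+i\tau)\|_\cH^2\,d\tau .
\]
By \eqref{init}, $\mathbf E(0)\lesssim\e^{2n}$.

We first check that it controls $R$. We have $\tilde R=v+\ell+v^*$, where $v^*(\bt,z)=\overline{v(\bar\bt,\bar z)}$. The bound \eqref{m2} controls $v$ on the real line, and hence $v^*$, because the $\tau$ interval is symmetric. The spectrum of $R-v$ is bounded below, so \eqref{m3} controls its derivative on the contour. Since $\mu^{1/2}w\ge\e^3$, we obtain
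\begin{equation}\label{control}
\|R\|_{L^2_\tau\cH}+\|R_x\|_2+\|R_x^Z\|_2\lesssim\mathbf E^{1/2},\qquad
\|R_x^Z\|_3\lesssim\e^{-3}\cD^{1/2}+\mathbf E^{1/2}.
\end{equation}
Here $\cD$ is computed for $v$. Now \eqref{boot} and \eqref{rem} give
\[
\|\cR\|_1\lesssim\e^5\mathbf E^{1/2}+\e^{n+2},\qquad
\|\cR^Z\|_3\lesssim\e^2\cD^{1/2}+\e^5\mathbf E^{1/2}+\e^{n+2}.
\]

Because $\mu\ge\e^2$, we have $\cF(f,g)\lesssim\e^{-2}\|(f,g)^Z\|_3^2$. For the terms with bounded spectrum we use \eqref{m3} and \eqref{S1}. For $p_1J\cR$ we use \eqref{m1} and \eqref{m4}. The result is
\[
\cF\big(p_1(\mathcal S_1+\mathcal S_2)\big)\lesssim\e^2\cD+\e^2\mathbf E+\e^{2n+2}.
\]
Apply Proposition~\ref{p:energy} to the first equation in \eqref{split}. By \eqref{absorb} and our choice of $M$, all terms containing $\cD$ are absorbed on the left.

In the second equation, $L$ is skew-adjoint on $\cH$, and the source has norm $O(\e^2\mathbf E^{1/2}+\e^{n+2})$ in $L^2_\tau\cH$. Adding the two estimates, we arrive at
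\[
\frac d{dt}\mathbf E\lesssim\e^2\mathbf E+\e^{2n+2}.
\]
Gronwall's inequality gives $\mathbf E\lesssim\e^{2n}$ on $[0,t_1]$.

It remains to pass from $L^2_\tau$ to $L^\infty_\tau$. We have $\partial_\tau R=iR_\bt$, and on the contour there is the additional term $r_\tau\nu\Lambda$. Using \eqref{reg}, \eqref{rem} with $s=2$, and \eqref{control}, we get
\[
\|\partial_\tau R_x^Z\|_1+\|\partial_\tau R_x\|_1+\|\partial_\tau R\|_{L^2_\tau\cH}\lesssim\mathbf E^{1/2}+\e^{n+2}.
\]
Sobolev embedding in $\tau$ then yields
\begin{equation}\label{closed}
\sup_{|\tau|\le\rho_*}\big(\|R_x^Z\|_{H^1}+\|R_x\|_{H^1}+\|R\|_\cH\big)\lesssim\e^n .
\end{equation}
This improves \eqref{boot}. Hence the regularized solution exists up to $t=T\e^{-2}$ and satisfies \eqref{closed}, uniformly in $\delta$.

\section{The proofs of the main results, completed}\label{s:end}

\subsection{Proof of Theorem~\ref{t:exact}}

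Let $R^\delta$ be the solution of \eqref{reg} at real times. Apply \eqref{m2} with $y=\frac12$ to $R^\delta_x$, using a step that equals $1$ on $(-\infty,0]$. Since $R^\delta$ is real, \eqref{closed} gives
\begin{equation}\label{final}
\|e^{|D|/2}R^\delta\|_\cH+\|R^\delta_x\|_{4,1/2}\lesssim\e^n .
\end{equation}
Integrating the second equation in \eqref{reg} bounds the second component of $R^\delta$ in $L^2$ by $C\e^{n-2}$. So $R^\delta$ is bounded in $G_{1/2}$.

Now fix $\e$, and let $W=R^\delta-R^{\delta'}$. By Lemma~\ref{l:series} and \eqref{final},
\[
\|W_t\|_{H^2}\lesssim\|W\|_{H^3}+\delta+\delta' .
\]
On a bounded subset of $G_\sigma$, splitting the frequencies at $C\log(2+\|W\|_{H^2}^{-1})$ gives
\[
\|W\|_{H^3}\lesssim\|W\|_{H^2}\log\big(2+\|W\|_{H^2}^{-1}\big).
\]
Also $\|W(0)\|_{H^2}\lesssim\delta+\delta'$. By Osgood's lemma, $R^\delta$ converges in $C([0,T\e^{-2}];H^2)$ as $\delta\to0$, and by interpolation in every $H^k$. The limit $R$ satisfies \eqref{final}, and $u=u^\e+R$ solves \eqref{sys} with data $u_0$.

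The same inequality, with $\delta=\delta'=0$, applies to the difference between $u$ and any other solution bounded in some $G_\sigma$. It is valid near any time at which the two agree, and this proves uniqueness. \qed

\subsection{Proof of Theorems~\ref{t:main} and \ref{t:stab}}

Let $u$ be the solution in Theorem~\ref{t:exact} with data $u^\e(0)$. An element of $\e^2\cP$ has size $O(\e^{3/2})$ in $H^k$ and $O(\e^2)$ in $L^\infty$. On our time interval, $Y^\flat-Y^\e=O(\e^\infty)$ in every $H^k$. Thus \eqref{main} follows from Theorem~\ref{t:approx}(i). For Theorem~\ref{t:stab}, apply Theorem~\ref{t:exact} to $u'_0$ as well, and use the triangle inequality. \qed

\subsection{Proof of Corollary~\ref{c:L2}}

By continuous dependence in $L^2$, there are Schwartz solutions $A^k$ of \eqref{NLS} with $\|A^k-A\|_{L^2}\le1/k$ for $0\le S\le k$. Apply Theorem~\ref{t:main} to $A^k$ with $T=k$. There is a sequence $\e_k$ decreasing to $0$ such that, for $\e\le\e_k$, the solution exists and its $L^2$ error in \eqref{main} is at most $\e^{1/2}/k$. For $\e_{k+1}<\e\le\e_k$ we take this solution and $T_\e=k$. Its distance to the wave packet with envelope $A$ is at most $C_0\e^{1/2}/k$. \qed

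\end{document}
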